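\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\meas}{meas}

\newtheorem*{thm*}{Theorem}
\newtheorem*{con}{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
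\newtheorem*{notat}{Notation}

\begin{document}

\title{Counting rational points on singular cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a cubic hypersurface over $\Q$ whose singular locus has
codimension at least $4$ in $X$. If the equation of $X$ needs at least nine
variables, we show that $X$ has $O_{\ve,X}(B^{\dim X-1+\ve})$ rational points
of height at most $B$. The exponent is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Given a cubic form $C\in\Z[x_1,\dots,x_n]$, write $X_C\subset\PP^{n-1}$ for
the hypersurface $C=0$, and $N_C(P)$ for the number of its rational points of
naive height at most $P$. Let $s(C)$ be the dimension of the singular locus of
$X_C$, with $s(C)=-1$ in the non-singular case. Under the hypothesis
\begin{equation}\label{eq:hyp}
n\ge 6+s(C),
\end{equation}
Browning \cite{B07} proved that $N_C(P)\ll P^{n-2+\ve}$, with polynomial
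dependence on the coefficients of $C$. This exponent has since been obtained
for every geometrically integral cubic hypersurface by Salberger \cite{Sal},
and a preprint of Huang and Liu \cite{HL} makes the estimate uniform in $C$.

The exponent $n-2$ is attained when $X_C$ contains a rational linear divisor.
However, \eqref{eq:hyp} rules out such divisors, and the usual heuristics then
predict much more.

\begin{con}
If \eqref{eq:hyp} holds, then $N_C(P)\ll_{C,\ve}P^{n-3+\ve}$ for every $\ve>0$.
\end{con}

For non-singular forms, the Kloosterman refinement of the circle method
developed by Heath-Brown \cite{HB83} and Hooley \cite{Hoo} leads to the
exponent $\max\{n-3,3(n-1)/4\}$, which is the conjectured one when $n\ge9$.
Singular forms are treated in \cite{B07}, and in the sharper estimate
\cite[Lemma 11]{B10}, by cutting with hyperplanes until the singularities have
gone. Only $n-1-s(C)$ variables survive. Thus this approach needs
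$n\ge10+s(C)$ to reach the conjecture, and it gives nothing beyond $n-2$ when
$n=6+s(C)$, however large $n$ may be.

We shall show that under \eqref{eq:hyp} the singularities cost nothing. Let
$r(C)$ be the least number of variables in which $C$ can be written after a
linear change of coordinates. Thus $r(C)\ge n-1-s(C)$, and $r(C)=n$ unless
$X_C$ is a cone.

\begin{thm*}
Let $C\in\Z[x_1,\dots,x_n]$ be a cubic form with $n\ge6+s(C)$, and let
$\ve>0$. Then
$$
N_C(P)\ll_{C,\ve}P^{n-3+\ve}+P^{n-(r(C)+3)/4+\ve}.
$$
In particular, the conjecture is true whenever $r(C)\ge9$.
\end{thm*}

The exponent $n-3$ cannot be lowered. For example, if $Q_1,Q_2$ are general
quadratic forms, then $C=x_1Q_1+x_2Q_2+x_3^3$ has $r(C)=n=6+s(C)$, and the
subspace $x_1=x_2=x_3=0$ gives $N_C(P)\gg P^{n-3}$. The theorem saves at least
$P^{1/4}$ over the exponent in \cite{B07}, except when $X_C$ is a non-singular
threefold or a cone over one.

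We do not prove the conjecture for $5\le r(C)\le8$. There our exponent is the
one that the Kloosterman method gives for non-singular forms. This range
includes $x_1^3+\dots+x_6^3$, for which the conjectured bound is known only
under hypotheses on Hasse--Weil $L$-functions \cite{HB98}. We also make no
claim about how the implied constant depends on $C$.

The closest earlier work is the proof by Bonolis, Browning, Glas and Wang
\cite{BBGW} that cubic forms in ten variables have rational zeros. Several
features of our argument appear there. They stratify the complete exponential
sums, study the strata by means of singular support and second moments, and
apply dimension growth bounds to them in arithmetic progressions. They also
handle cube-full moduli through residue classes to the cube root of the
modulus. However, their geometric information comes from assuming that
$X_C(\Q)$ is empty, and they are free to localise at the real place and at
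finitely many primes. We can do neither. Instead we isolate one family of
forms, which is counted by hand, and show that for all other forms
\eqref{eq:hyp} supplies enough geometry. Lemma~\ref{lem:digit} takes the place
of localisation.

\begin{notat}
We put $e(t)=e^{2\pi it}$ and $e_q(t)=e(t/q)$, and $|\cdot|$ is the sup norm.
The value of $\ve>0$ may change from line to line, and implied constants may
depend on $C$ and $\ve$. The letter $A$ denotes a sufficiently large constant
depending on $C$. A variety over $\Q$ is reduced modulo large primes by means
of a fixed model. From now on all dimensions are affine.
\end{notat}

\section{Preliminaries}\label{s:prelim}

We shall bound the number of all integer zeros of $C$ with $|\x|\le P$. An
invertible rational change of variables only alters $P$ by a constant factor.
Deleting a redundant variable leaves $n-s(C)$ unchanged, and divides the number
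of zeros by a quantity of order $P$. Since the case $r(C)=5$ follows from
\cite{B07}, we may suppose that $n=r(C)\ge6$. We set
$$
\nu=\min\{n,9\},\qquad \alpha=(\nu-3)/6.
$$

Let $X\subset\A^n$ be the cone $C=0$, and let $\Sigma\subset X$ be the locus
$\nabla C=\bo$. The Hessian matrix $M(\x)$ of $C$ satisfies
$$
M(\x)\y=M(\y)\x,\qquad
\partial_\y C(\x):=\y\cdot\nabla C(\x)=\tfrac12\x^TM(\y)\x.
$$
Our standing assumptions are that
\begin{equation}\label{eq:stand}
\dim\Sigma\le n-5,\qquad M(\y)\ne0\ \text{ for }\y\ne\bo.
\end{equation}
By Grothendieck's theorem \cite[XI, Corollaire 3.14]{SGA2}, a local complete
intersection that is regular in codimension $3$ is factorial. Hence
$\CC[\x]/(C)$ is a unique factorisation domain. In particular all hyperplane
sections of $X$ are integral, and every conical prime divisor of $X$ has ideal
$(C,G)$ for some form $G$, so that its degree is at least $3$.

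For a non-zero complex linear form $\ell$, define the vector space
$$
E_\ell=\{\y\in\CC^n:\ \ell\text{ divides }\partial_\y C\}.
$$
We call $C$ \emph{exceptional} if $\dim E_\ell\ge3$ for some rational $\ell$.
The theorem is proved for such forms in Lemma~\ref{lem:exc}. For the others we
study the normalised sums
$$
S_q(\bc)=q^{-n-1}\sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}\
\sum_{\x\bmod q}e_q(aC(\x)+\bc\cdot\x),
$$
which are multiplicative in $q$. Most of the paper is devoted to the following
estimate.

\begin{pro}\label{pro:main}
Suppose that $C$ is not exceptional. Let $1\le Y\le P^2$, and let
$\mathcal B\subset[-P^2,P^2]^n$ be an axis-parallel cube of side $Y^{1/3}$. Then
$$
\sum_{Y\le q<2Y}\ \sum_{\bc\in\mathcal B\cap\Z^n}|S_q(\bc)|\ll P^\ve Y^{-\alpha}.
$$
\end{pro}

We also need two measure estimates, which are proved in \S\ref{s:high}.

\begin{lem}\label{lem:meas}
Let $\Omega$ be a fixed ball in $\R^n$, or in $\Q_p^n$ for a fixed prime $p$.
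For $0<\delta\le1$ we have
\begin{align*}
\meas\{(\x,\y)\in\Omega^2:|M(\x)\y|\le\delta\}&\ll\delta^{5-\ve},\\
\meas\{\x\in\Omega:|C(\x)|\le\delta\}&\ll\delta.
\end{align*}
\end{lem}

Let us deduce the theorem for non-exceptional $C$. Fix a smooth compactly
supported $w\ge0$ that equals $1$ on $[-1,1]^n$, and put $Q=P^{3/2}$. The
$\delta$-method, in the form given by Heath-Brown \cite[Theorem 2]{HB96}, yields
\begin{equation}\label{eq:delta}
\sum_{C(\x)=0}w(\x/P)\ll P^{n-3}\sum_{q\ll Q}q\sum_{\bc\in\Z^n}|S_q(\bc)I_q(\bc)|,
\end{equation}
where
$$
I_q(\bc)=\int w(\x)h(q/Q,C(\x))e(-P\bc\cdot\x/q)\dd\x.
$$
By \cite[Lemma 5]{HB96}, the smooth function $h$ satisfies
$$
\partial_y^jh(\varrho,y)\ll_{j,N}
\varrho^{-1-j}\big(\varrho^N+\min\{1,(\varrho/|y|)^N\}\big).
$$
Multiply $h$ by a fixed smooth cut-off in $y$ and apply Fourier inversion. For
$\varrho\ll1$, and for all values $y$ of $C$ on the support of $w$, we obtain
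$$
h(\varrho,y)=\int\phi_\varrho(z)e(zy)\dd z,\qquad
\phi_\varrho^{(j)}(z)\ll_{j,N}\varrho^j(1+\varrho|z|)^{-N}.
$$

Let $Y\le q<2Y$. Split the $z$-integral smoothly into a piece with $|z|\le2$,
labelled $Z=1$, and dyadic pieces with $|z|\asymp Z\ge2$. Put $T=ZY/q\asymp Z$,
and write $z=T\tau$ and $\bxi=P\bc/(ZY)$. The corresponding piece of
$I_q(\bc)$ is
$$
I_{q,Z}(\bc)=Z\iint\Phi(\tau,\x)\dd\tau\dd\x,\qquad
\Phi=g(\tau,\x)e\big(T(\tau C(\x)-\bxi\cdot\x)\big).
$$
Here $g$ has bounded support, on which $|\tau|\gg1$ unless $Z=1$. Moreover $g$
and its derivatives are $O_N((1+ZY/Q)^{-N})$. This decay and integration by
parts in $\x$ allow us to assume that $Z\le P^\ve Q/Y$ and $|\bc|\le P$, with
negligible error.

Put $\delta=Z^{-1/3}$, and let $\chi$ be a fixed smooth compactly supported
function of integral $1$. Then $I_{q,Z}(\bc)=Z\iint J(\tau,\x)\dd\tau\dd\x$,
over a bounded region, where
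$$
J(\tau,\x)=\iint\chi(\sigma,\y)\Phi(\tau+\delta\sigma,\x+\delta\y)\dd\sigma\dd\y.
$$
The gradient of the phase in $(\sigma,\y)$ is
$T\delta\big((C(\x),\tau\nabla C(\x)-\bxi)+O(\delta)\big)$, and its higher
derivatives are $O(T\delta^2)$. As $T\delta^2\gg1$, repeated integration by
parts shows that $J$ is negligible unless
\begin{equation}\label{eq:stat}
|C(\x)|\le P^\ve\delta,\qquad|\bxi-\tau\nabla C(\x)|\le P^\ve\delta.
\end{equation}
For fixed $\sigma$, the part of the phase that is cubic in $\y$ has bounded
coefficients, so it may be absorbed into the weight. Differencing once in $\y$
then gives
$$
|J(\tau,\x)|^2\ll\beta(\x):=\int_{|\bh|\ll1}(1+|M(\x)\bh|/\delta)^{-6}\dd\bh.
$$
(This is trivial when $Z=1$.)

For fixed $(\tau,\x)$, the second condition in \eqref{eq:stat} confines $\bc$
to a cube that does not depend on $q$. Its side is
$O(P^{\ve-1}Z^{2/3}Y)=O(P^{2\ve}Y^{1/3})$. Hence Proposition~\ref{pro:main},
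Cauchy's inequality and Lemma~\ref{lem:meas} give
$$
\sum_{Y\le q<2Y}q\sum_\bc|S_q(\bc)I_{q,Z}(\bc)|
\ll P^\ve Y^{1-\alpha}Z\int_{|C(\x)|\le P^\ve\delta}\beta(\x)^{1/2}\dd\x
\ll P^\ve Y^{1-\alpha}Z\delta^3.
$$
Now $Z\delta^3=1$ and $Q^{1-\alpha}=P^{(9-\nu)/4}$. Summing over dyadic $Y$ and
$Z$ in \eqref{eq:delta} therefore gives $O(P^{n-3+(9-\nu)/4+\ve})$, as required.

\section{The geometry of $C$}\label{s:geom}

We first dispose of the exceptional forms.

\begin{lem}\label{lem:E}
If $\dim E_\ell\ge3$, then $\ell$ vanishes on $E_\ell$. If $n\ge9$ and
$\dim E_\ell\ge n-5$ for some complex $\ell$, then $C$ is exceptional.
\end{lem}

\begin{proof}
For $\y\in E_\ell$ and $\z\in E_{\ell'}$, write $\partial_\y C=\ell m_\y$ and
$\partial_\z C=\ell'm'_\z$. The map $\y\mapsto m_\y$ is injective by
\eqref{eq:stand}. Comparing mixed derivatives gives
\begin{equation}\label{eq:mixed}
\ell(\z)m_\y+m_\y(\z)\ell=\ell'(\y)m'_\z+m'_\z(\y)\ell'.
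\end{equation}
Take $\ell'=\ell$. If $\ell(\z)\ne0$, then $m_\y$ is a multiple of $\ell$
whenever $\ell(\y)=0$, so $\dim E_\ell\le2$. This proves the first assertion.

For the second, suppose that $\ell,\ell'$ are not proportional, and that
$E_\ell$ and $E_{\ell'}$ have dimension at least $n-5\ge4$. If $\ell(\z)\ne0$
for some $\z\in E_{\ell'}$, then \eqref{eq:mixed} puts every $m_\y$ in the span
of $\ell,\ell',m'_\z$, which is impossible. By symmetry, $\ell$ and $\ell'$
both vanish on $E_\ell+E_{\ell'}$. Since $\dim(E_\ell\cap E_{\ell'})\le1$, this
sum has dimension at least $2n-11\ge n-2$. It is therefore the space
$\ell=\ell'=0$. All derivatives of the restriction of $C$ to this space vanish,
so it is a linear divisor in $X$, a contradiction. Thus $\ell$ is unique up to
scalars, and so is proportional to a rational form.
\end{proof}

\begin{lem}\label{lem:exc}
An exceptional form has $O(P^{n-3+\ve})$ integer zeros with $|\x|\le P$.
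\end{lem}

\begin{proof}
Salberger \cite[Theorem 0.1]{Sal} shows that a fixed integral projective
variety over $\Q$, of degree at least $2$ and projective dimension $m$, has
$O(P^{m+\ve})$ points of height at most $P$. Since $X$ has no linear divisor,
we may discard the points on any proper closed subcone of $X$.

Use Lemma~\ref{lem:E} and complete squares. This gives rational coordinates
$t=\ell$, $\bu=(u_1,\dots,u_{n-4})$ and $y_1,y_2,y_3$ in which a multiple of
$C$ is
$$
t\Big(\sum_{i\le j}a_iy_i^2+\sum_{j<i\le3}L_i(t,\bu)y_i\Big)+G(t,\bu).
$$
All coefficients are integers, the $a_i$ are non-zero, and the linear forms
$L_i$ are independent by \eqref{eq:stand}. The form $G_0(\bu)=G(0,\bu)$ is
irreducible, since it defines a hyperplane section. We may assume that
$tG_0(\bu)\ne0$. As $t\mid G_0(\bu)$, each $\bu$ allows $O(P^\ve)$ values of $t$.

Suppose that $j\ge2$. If $j=2$ we may assume that $L_3\ne0$. For fixed $t$ and
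$\bu$, all but $O(1)$ values of $y_3$ prescribe a non-zero value of
$a_1y_1^2+a_2y_2^2$, and so allow $O(P^\ve)$ pairs $(y_1,y_2)$. The other
values allow $O(P)$ pairs. The total is $O(P^{n-3+\ve})$.

If $j\le1$, a further change of variables makes $L_3=u_1$, and $L_2=u_2$ or
$L_2=t$. Then $\gcd(L_2,L_3)$ divides $\gcd(u_1,H)$, where $H=u_2$ or
$H=G_0(0,u_2,\dots,u_{n-4})$ respectively. We may assume that $u_1H\ne0$. For
given $t,\bu,y_1$ there are $O(P\gcd(u_1,H)/|u_1|)$ pairs $(y_2,y_3)$. The sum
of $\gcd(u_1,H)/|u_1|$ over $u_1$ is $O(P^\ve)$, and the lemma follows.
\end{proof}

Let $X^*$ be the closure of $\nabla C(X)$, which is the cone over the dual
variety. Our lower bound for its dimension starts from a tangent space identity
that goes back to Davenport \cite{Dav}.

\begin{lem}\label{lem:dual}
We have $\dim X^*\ge\max\{5,\nu-2\}$.
\end{lem}

\begin{proof}
Let $\rho=n-k$ be the generic rank of $M$ on $X$, and let $X^0$ be the set of
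smooth points of $X$ where this rank is attained. For $\x\in X^0$ the space
$\ker M(\x)$ is tangent to $X$. Hence the fibres of $\nabla C$ on $X^0$ have
dimension $k$, and $\dim X^*=\rho-1$. It suffices to show that if $k\ge1$ and
$\rho\le7$, then $\rho\ge6$ and $k=1$.

Let $\mathcal K$ be the vector bundle of pairs $(\x,\bv)$ with $\x\in X^0$ and
$M(\x)\bv=\bo$. Differentiating this equation shows that $\bv^TM(\bh)\bv=0$ for
every $\bh$ tangent to $X$ at $\x$. Thus $\nabla C(\bv)=-\psi\nabla C(\x)$, for
a function $\psi$ on $\mathcal K$ that is quadratic in $\bv$. Consequently
$\nabla C(\x\pm\bv)=(1-\psi)\nabla C(\x)$. If $\psi$ is not identically zero,
the locus $\psi=1$ has dimension $n+k-2$ and injects into $\Sigma\times\Sigma$.
This forces $\rho\ge8$. So $\psi=0$, and the closure $Z$ of the set of vectors
$\bv$ is an irreducible subvariety of $\Sigma$.

Take a generic $\z\in Z$, and put $K=\ker M(\z)$ and $j=\rank M(\z)\ge1$. The
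fibre of $\mathcal K$ over $\z$ is $K\cap X^0$, and its dimension is
$n-1+k-\dim Z\ge k+4$. In particular $j\le3$, and $\nabla C(K\cap X^0)$ has
dimension at least $4$. If $K$ were contained in $X$, this image would lie in
$K^\perp$, of dimension $j$. Hence $K\not\subset X$ and the fibre has dimension
$n-j-1$. Therefore
$$
\dim Z=k+j,\qquad j\le\rho-5,
$$
which shows that $\rho\ge6$.

Suppose that $k\ge2$. A two-dimensional space of symmetric matrices contains
one of rank at least $2$. So $j=2$, $\rho=7$ and $\dim Z=n-5\ge4$. For generic
$\z\in Z$, let the plane $I_\z$ be the image of $M(\z)$. These planes have no
non-zero vector in common, because it would be orthogonal to all of $X$. By
Bertini's theorem, a vector space of reducible quadratic forms of dimension at
least $4$ has a common linear factor. Hence $Z$ is not linear. Its span $L$
therefore has dimension at least $n-4\ge5$, and is not contained in $\Sigma$.

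It follows that $M(\z)\z'=M(\z')\z$ is non-zero for generic $\z,\z'\in Z$. Thus
the planes $I_\z$ meet pairwise. Having no common line, they lie in a
three-dimensional space $I$. Let $L_0=L\cap I^\perp$ and $i=\dim L/L_0$. For
$\y\in L_0$ the symmetric matrix $M(\y)$ annihilates $L+I^\perp$, a space of
codimension $3-i$. Also $i\ge1$, since $L\not\subset\Sigma$. We conclude that
$\dim L\le i+\binom{4-i}{2}\le4$, a contradiction.
\end{proof}

Any fibre of $\nabla C$ has its cone at infinity in $\Sigma$. Hence
\begin{equation}\label{eq:fibre}
\dim\{\x:\nabla C(\x)=\bc\}\le n-5\quad\text{for every }\bc.
\end{equation}

\begin{lem}\label{lem:rank}
Suppose that $C$ is not exceptional, and let
$X_j=\{\x\in X:\rank M(\x)\le j\}$. Then $X_j$ has codimension at least
$\nu-2-j$ in $\A^n$. If $n\ge9$, then $X_1\cap\Sigma$ has codimension at
least $7$ in $\A^n$.
\end{lem}

\begin{proof}
For the first assertion it is enough to show that each component $\mathcal I$
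of the variety $C(\x)=0$, $M(\x)\y=\bo$ has codimension at least $\nu-2$ in
$\A^{2n}$. Put $\bu=\y+\x$ and $\bv=\y-\x$. On $\mathcal I$ we have
$\nabla C(\bu)=\nabla C(\bv)=\bc$, say. Let $D_1,D_2,D$ be the closures of the
images of $\mathcal I$ under $\bu,\bv,\bc$. Let $a_i$ be the codimension of
$D_i$ in $\A^n$, and let $d=\dim D$.

The generic fibre of $D_i\to D$ has dimension $n-a_i-d$. Thus $a_i+d\ge5$ by
\eqref{eq:fibre}, and $\mathcal I$ has codimension at least $a_1+a_2+d$. If
some $a_i$ is zero, then $D\supset X^*$ and Lemma~\ref{lem:dual} suffices.
Otherwise the codimension is at least $6$. It remains to exclude codimension
exactly $6$ when $n\ge9$.

In that case $a_1=a_2=1$ and $d=4$. The generic fibre of $\mathcal I\to D$ then
contains a product $F_1\times F_2$, with $\dim F_i=n-5$. On this product
$$
0=C(\bu-\bv)=\tfrac43\,\bc\cdot(\bu-\bv),
$$
so $\bc\cdot\bu$ is constant on $F_1$. Passing to the cone at infinity, we see
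that $\bc$ is orthogonal to a component of $\Sigma$ of dimension $n-5$. As $D$
is irreducible, one component serves for all $\bc\in D$. For $\y$ in its span,
the quadratic form $\partial_\y C$ vanishes on the hypersurface $D_1$. Hence
$D_1$ is a hyperplane $\ell=0$ with $\dim E_\ell\ge n-5$, contrary to
Lemma~\ref{lem:E}.

Finally let $n\ge9$, and let $Z$ be a component of $X_1\cap\Sigma$ of dimension
$d\ge2$. Addition maps $Z\times Z$ into $X_2$. Its generic fibre has dimension
at most $1$, since a quadratic form of rank $2$ has a one-parameter family of
expressions as a sum of two squares. Thus $2d-1\le n-5$, whence
$n-d\ge(n+4)/2>6$.
\end{proof}

\section{Estimating $S_q(\bc)$: primes and their squares}\label{s:primes}

Our local estimates will be recorded in a form that can be multiplied together
in a cube of side $q^{1/3}$. Let $p^k$ be a prime power and put
$\kappa=\lfloor k/3\rfloor$. A \emph{cell} for $p^k$ is a set
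$$
\Gamma=\{\bc_0+p^\kappa\bxi:\ \bxi\in\Z^n,\ \bxi\bmod p\in\Xi\},
$$
where $\bc_0\in\Z^n$ and $\Xi\subset\F_p^n$, together with a set of
\emph{free} indices in $\{1,\dots,n\}$. We require that if $i$ is not free,
then $\xi_i$ takes at most $A$ values on $\Xi$ once $\xi_1,\dots,\xi_{i-1}$ are
given. The \emph{size} of a cell with $d$ free indices is
$|\Gamma|=p^{d(k/3-\kappa)}$. For a bounded function $f$ on $\Z^n$ we put
$$
\|f\|_{p^k}=\inf\sum_\Gamma w_\Gamma|\Gamma|,
$$
the infimum being over finite sums with $w_\Gamma\ge0$ and
$|f|\le\sum w_\Gamma1_\Gamma$. The estimate we want is essentially
$\|S_{p^k}\|_{p^k}\ll p^{-1-k\alpha}$. For $k=1$ we obtain it only after
setting aside some subvarieties with few integer points.

\begin{pro}\label{pro:primes}
Suppose that $C$ is not exceptional. After a rational change of variables,
there is a finite set $\mathcal V$ of closed cones $V\subset\A^n_\Q$ with the
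following properties. The dimension $d_V$ of $V$ is at least $3$. It is either
$\nu-2$ or $\nu-5$, in which case we put $\eta_V=1$, or else $\nu-1$ or
$\nu-4$, in which case we put $\eta_V=1/2$.
\begin{enumerate}
\item For large $p$ we have $\|S_{p^2}\|_{p^2}\ll p^{-1-2\alpha}$ and
$$
|S_p|\ll f_p+\sum_{V\in\mathcal V}p^{-1-\alpha-(d_V-\eta_V)/3}1_{V(\F_p)},
$$
where $f_p\ge0$ and $\|f_p\|_p\ll p^{-1-\alpha}$.
\item For large $p$, at most $A$ points of $V(\F_p)$ have prescribed
coordinates $c_1,\dots,c_{d_V}$.
\item There is a form $G_V\in\Z[c_1,\dots,c_{d_V+1}]$ vanishing on $V$, as
follows. Fix all but its last $1+2\eta_V$ variables, and restrict these to a
cube of side $L$ and a residue class modulo $m$. Then $G_V=0$ has
$O((1+L/m)^{\eta_V+\ve})$ integer solutions, uniformly in all of these data.
\end{enumerate}
\end{pro}

We assume for the rest of the section that $C$ is not exceptional and that $p$
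is large. For any power $R$ of $p$, and $\bc\in\F_R^n$, put
$$
U_R(\bc)=R^{-n}\sum_{\x\in\F_R^n}\big(1_{C(\x)=0}-R^{-1}\big)
e_p(\mathrm{Tr}(\bc\cdot\x)).
$$
Then $U_p=S_p$.

\begin{lem}\label{lem:sup}
We have $S_p(\bo)\ll p^{-2}$. For non-zero $\bc\in\F_p^n$ we have
$S_p(\bc)\ll p^{-5/2}$, and indeed $S_p(\bc)\ll p^{-3}$ if $n\ge9$.
\end{lem}

\begin{proof}
Let $N=\#X(\F_p)$, and let $N_\bc$ count the points with $\bc\cdot\x=0$. Then
$S_p(\bo)=p^{-n}N-p^{-1}$, and homogeneity gives
$S_p(\bc)=p^{-n}(pN_\bc-N)/(p-1)$ for $\bc\ne\bo$.

By the Lang--Weil estimate, an absolutely irreducible cubic form in $m$
variables has $p^{m-1}+O(p^{m-3/2})$ zeros. Browning \cite{B13} improves the
error to $O(p^{m-2})$ if the form needs at least four variables. The first
estimate applies to all hyperplane sections of $X$, and the second to $X$
itself. If $C|_{\ell=0}$ needs only three variables, then $\dim E_\ell\ge n-4$.
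For $n\ge9$ this is excluded by Lemma~\ref{lem:E}, over $\CC$ and hence over
$\overline\F_p$ for large $p$. The second estimate then applies to every
section.
\end{proof}

\begin{lem}\label{lem:moment}
Let $W\subset\A^n$ be a fixed rational subspace of codimension $3$. Then
$\sum_{\bc\in W(\F_R)}|U_R(\bc)|^2\ll R^{-3}$ for every power $R$ of $p$.
\end{lem}

\begin{proof}
Choose rational coordinates $\x=(\bu,\y)\in\A^{n-3}\times\A^3$ with
$W^\perp=\{\bu=\bo\}$. By Parseval's identity, the sum is the mean over $\bu$ of
\begin{equation}\label{eq:pars}
\big|R^{-3}\#\{\y\in\F_R^3:C(\bu,\y)=0\}-R^{-1}\big|^2.
\end{equation}
The three independent quadratic forms $\partial C/\partial y_i$ have no common
factor, since it would be a rational linear form and $C$ would be exceptional.
So they do not all lie in the ideal $(C,G)$ of a prime divisor. Hence the locus
$\nabla_\y C=\bo$ has dimension at most $n-2$, and its intersection $\Theta$
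with $X$ has dimension at most $n-3$.

We claim that $C$ is absolutely irreducible as a polynomial in $\y$ over
$\CC(\bu)$. It is irreducible by Gauss's lemma. So if the claim fails, its
factors are conjugate, and therefore linear. The planes they define are
disjoint, as the generic fibre of $\Theta$ is finite. Thus $C$ is a polynomial
of degree at least $2$ in a single linear form in $\y$. But then $\nabla_\y C$
vanishes on a plane in the generic fibre, which is impossible.

By Lang--Weil, \eqref{eq:pars} is therefore $O(R^{-3})$ apart from a proportion
$O(R^{-1})$ of the vectors $\bu$. For these it is $O(R^{-2})$, unless the whole
fibre lies in $X$. Such a fibre lies in $\Theta$, so this happens for a
proportion $O(R^{-3})$ only.
\end{proof}

\subsection{The stratification}
Let $\mathcal F$ be the $l$-adic Fourier transform of the sheaf
$\overline\Q_{l,X}[n-1]$ on $\A^n_{\F_p}$. This sheaf is perverse, because $X$
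is a hypersurface. The Fourier transform is an equivalence on perverse sheaves
\cite{KL}, so $\mathcal F$ is perverse too. Its trace over $\F_R$ at
$\bc\ne\bo$ is $-R^nU_R(\bc)$. By Deligne \cite{Del}, the cohomology sheaf
$\mathcal H^i(\mathcal F)$ is mixed, of integer weights at most $2n-1+i$.

The theorem of Katz and Laumon, in the form \cite[Theorem 3.1]{FK}, provides a
partition of $\A^n_\Q$ into finitely many smooth $\Q$-irreducible locally
closed strata. For all large $p$, the sheaves $\mathcal H^i(\mathcal F)$ are
lisse of rank $O(1)$ on each stratum. Since $\mathcal F$ is invariant under
scaling, we may take the strata to be $\{\bo\}$ and cones over subvarieties of
$\PP^{n-1}$. We refine them so that the map
$$
\pi:\mathbb G_m\times X\to\A^n,\qquad(a,\x)\mapsto-a\nabla C(\x),
$$
has fibres of constant dimension over each stratum.

\begin{lem}\label{lem:strata}
Let $V$ be a stratum of dimension $d\ge1$. Then $S_p(\bc)\ll p^{-(d+1)/2}$ on
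$V(\F_p)$. If $\overline V\not\supset X^*$, then $S_p(\bc)\ll p^{-(d+2)/2}$. If
in addition $V$ lies in a rational subspace of codimension $3$, then
$S_p(\bc)\ll p^{-(d+3)/2}$.
\end{lem}

\begin{proof}
Perversity gives $\mathcal H^i(\mathcal F)|_V=0$ for $i>-d$, and the first
bound follows.

For the second we show that $\mathcal H^{-d}(\mathcal F)|_V=0$, working over
$\overline\F_p$. If not, then $\mathcal F$ has a non-zero perverse quotient
supported on $\overline V$, namely the zeroth perverse cohomology of its
restriction to $\overline V$; see \cite[\S1.4]{BBD}. Now
$\overline\Q_{l,X}[n-1]$ has no non-zero quotient with smaller support, so its
only simple quotient is the intersection complex $\mathrm{IC}_X$. Hence the
only simple quotient of $\mathcal F$ is the Fourier transform $\mathcal G$ of
$\mathrm{IC}_X$, and $\mathcal G$ must be supported on $\overline V$.

Away from the origin, and modulo constant complexes, $\mathcal G$ is the
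pull-back of the Radon transform of $\mathrm{IC}_{X_C}$, up to shift. Hence
this Radon transform is locally constant outside the projectivisation of
$\overline V$. By Beilinson \cite[Lemma 3.3]{Bei}, the projectivised singular
support of a Radon transform is the Legendre transform of that of the original
sheaf. (For $l$-adic coefficients see also \cite{Bar}.) The singular support of
$\mathrm{IC}_{X_C}$ contains the conormal direction at every smooth point
$[\x]$. So the Radon transform is not locally constant near $[\nabla C(\x)]$.
Thus $\nabla C(X)\subset\overline V$ modulo $p$, which is false for large $p$.

For the last bound, let $\mathcal L$ be the graded piece of weight $2n-2-d$ of
the lisse sheaf $\mathcal H^{-d-1}(\mathcal F)|_V$. Everything else contributes
$O(R^{-(d+3)/2})$ to $U_R(\bc)$. If $\mathcal L\ne0$, then the top compactly
supported cohomology of $\mathcal L\otimes\mathcal L^\vee$ is non-zero and pure
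of weight $2d$. The trace formula then gives
$$
\limsup_{R\to\infty}R^2\sum_{\bc\in V(\F_R)}|U_R(\bc)|^2\ge1,
$$
contrary to Lemma~\ref{lem:moment}.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:primes}}
We choose generic coordinates, so that the closure of each stratum of dimension
$d$ is finite over the space of the first $d$ coordinates. For $k\le2$, its
points modulo $p$ then form a cell for $p^k$ of size $p^{kd/3}$. The members of
$\mathcal V$ will be closures of strata, so (2) holds.

For the modulus $p^2$, summing over the second $p$-adic digits of $a$ and $\x$
gives
$$
|S_{p^2}(\bc)|\le p^{-n-1}\#\pi^{-1}(\bc)(\F_p).
$$
Consider a stratum of dimension $d$ over which the fibres are non-empty, of
dimension $f$. It contributes $O(p^{f-n-1+2d/3})$ to $\|S_{p^2}\|_{p^2}$. We
have $f\le n-4$ by \eqref{eq:fibre}, and $d+f\le n$. If $d+f<n$, then
$n+1-f\ge\max\{5,d+2\}\ge3+2d/3$. If $d+f=n$, then the stratum is dense in
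$X^*$, and $n+1-f-2d/3=1+d/3>\nu/3$ by Lemma~\ref{lem:dual}. Both cases are
satisfactory, since $1+2\alpha=\nu/3\le3$.

For the modulus $p$, write a bound on a stratum $V$ of dimension $d$ in the form
$$
S_p(\bc)\ll p^{-1-\alpha-(d-\eta)/3}.
$$
If this holds with $\eta\le0$, the stratum can be absorbed into $f_p$. That
applies to $\{\bo\}$, by Lemma~\ref{lem:sup}. We let $\mathcal V$ consist of
the closures of the strata that remain in the next two paragraphs.

Suppose that $\overline V\supset X^*$. Then $d\ge\nu-2$, and
Lemma~\ref{lem:strata} allows $\eta=(\nu-d)/2$. This leaves $d=\nu-1$ and
$d=\nu-2$. Note that $X^*$ spans $\A^n$, by \eqref{eq:stand}, so $\overline V$
is not linear. If $d=\nu-2$, then $\overline V=X^*$ has codimension at least
$2$, and we claim that its degree is at least $4$. Otherwise its
projectivisation is a variety of minimal degree $3$. This is not a cone, by
biduality, since $X$ spans $\A^n$. The Del Pezzo--Bertini classification
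\cite{EH} then shows that its projective dimension is at most $3$, contrary to
Lemma~\ref{lem:dual}.

Suppose next that $\overline V\not\supset X^*$. Lemma~\ref{lem:strata} allows
$\eta=(\nu-3-d)/2$. Lemma~\ref{lem:sup} allows $\eta=d-2$ if $\nu\le8$, and
$\eta=d-3$ if $\nu=9$. This leaves $d=\nu-4$ and $d=\nu-5$, with $d\ge3$. We
may also assume that $V$ lies in no rational subspace of codimension $3$, since
otherwise Lemma~\ref{lem:strata} allows $\eta<0$. In particular $\overline V$
is not linear. A geometrically irreducible cone of dimension $d$ and degree $D$
spans at most $d+D-1$ dimensions. So if $d=\nu-5$ and $V$ is geometrically
irreducible, then $D\ge4$. This completes the proof of (1).

For (3), let $G_V=0$ be the image of $V\in\mathcal V$ under projection to the
first $d_V+1$ coordinates. In generic coordinates it has the same degree and
the same number of geometric components as $V$. Let $G_V^0$ be the restriction
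of $G_V$ to its last $1+2\eta_V$ variables. After parametrising the residue
class, we must count integer zeros of size $B\ll1+L/m$ of a polynomial whose
leading form is a multiple of $G_V^0$.

By Hilbert's irreducibility theorem, the coordinates may be chosen so that for
every $V$ with $\eta_V=1/2$ the binary form $G_V^0$ is irreducible over $\Q$.
Its degree is at least $2$. The uniform bound of Bombieri and Pila \cite{BP}
for irreducible plane curves then gives $O(B^{1/2+\ve})$ zeros.

If $\eta_V=1$, Bertini's theorem lets us assume that the absolutely irreducible
factors of $G_V$ restrict to irreducible, pairwise non-proportional ternary
forms. If there are several factors, they are conjugate. A rational zero is
then a zero of all of them, and there are $O(B)$ such points. Otherwise we use
Salberger's theorem \cite[Theorem 0.4]{Sal}. It states that a ternary
polynomial with absolutely irreducible leading form of degree at least $4$ has
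$O(B^{1+\ve})$ integer zeros of size $B$, uniformly in its coefficients.
\qed

\section{Estimating $S_q(\bc)$: higher prime powers}\label{s:high}

The result of this section is the following.

\begin{pro}\label{pro:high}
If $C$ is not exceptional, then $\|S_{p^k}\|_{p^k}\ll p^{-1-k\alpha+k\ve}$ for
all primes $p$ and all $k\ge3$.
\end{pro}

For $\x\in\Z_p^n$ and $t\ge0$, let $\beta_t(\x)$ be the measure of the set of
$\y\in\Z_p^n$ with $M(\x)\y\equiv\bo\bmod p^t$. It depends only on $\x$ modulo
$p^t$. We show that, on average, each further digit of $\x$ saves a factor
$p^5$.

\begin{lem}\label{lem:digit}
For large $p$, all $t\ge0$ and all $\x\in\Z_p^n$, we have
$$
\int_{\Z_p^n}\beta_{t+1}(\x+p^t\bv)\dd\bv\le Ap^{-5}\beta_t(\x).
$$
\end{lem}

\begin{proof}
Diagonalise $M(\x)$ as $M_1\oplus p^tM_2$ on $\Z_p^n=\Lambda_1\oplus\Lambda_2$,
where $M_1$ has size $j$ and diagonal entries of valuation less than $t$. Then
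$p^tM_1^{-1}\equiv0\bmod p$. Hence the Schur complement of the first block of
$M(\x+p^t\bv)$ is congruent modulo $p^{t+1}$ to $p^tN(\bv)$, where
$N(\bv)=M_2+M(\bv)|_{\Lambda_2\times\Lambda_2}$. It follows that
$$
\beta_{t+1}(\x+p^t\bv)=p^{-j-i}\beta_t(\x),
$$
where $i$ is the rank of $N(\bv)$ modulo $p$.

Consider the locus in $\overline\F_p^{\,n}$ where $N(\bv)$ has rank $i$. At a
point $\bv$ of this locus, the kernel $K$ of $N(\bv)$ has codimension $i+j$ in
$\overline\F_p^{\,n}$. Every tangent vector $\bh$ satisfies
$M(\bh)|_{K\times K}=0$, that is, $\partial_\bh C|_K=0$. As $\bh$ ranges over
all vectors, the forms $\partial_\bh C|_K$ cut out $K\cap\Sigma$, so they span
a space of dimension at least $5-i-j$. The locus therefore has codimension at
least $5-i-j$. Having bounded degree, it contains $O(p^{n-5+i+j})$ points over
$\F_p$. Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:meas}]
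Run the preceding argument over $\CC[[z]]$, with dimensions in place of
cardinalities. By induction on $t$, the solutions of
$M(\x)\y\equiv\bo\bmod z^t$ have codimension at least $5t$ in
$(\CC[z]/z^t)^{2n}$. By Musta\c{t}\u{a}'s theorem \cite{Mus}, the log canonical
threshold of the ideal generated by the entries of $M(\x)\y$ is the infimum
over $t$ of this codimension divided by $t$. It is therefore at least $5$.
Passing to a log resolution over $\Q$, we see that $|M(\x)\y|^{-5+\ve}$ is
locally integrable over $\R$ and over each $\Q_p$. This gives the first
estimate.

For the second, take a smooth compactly supported majorant $w$ of $1_\Omega$,
and a standard additive character $\psi$. Differencing twice and applying the
first estimate, we obtain
$$
\int w(\x)\psi(zC(\x))\dd\x\ll(1+|z|)^{-5/4+\ve}.
$$
This is integrable in $z$. So the push-forward of $w(\x)\dd\x$ by $C$ has
bounded density.
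\end{proof}

\begin{lem}\label{lem:gauss}
Let $k=3\kappa+\mu$, with $\kappa\ge1$ and $\mu\ge0$. Let $a\in\Z_p^\times$ and
$\x\in\Z_p^n$, and put
$$
G=\int_{\Z_p^n}e_{p^k}\big(aC(\x+p^\kappa\y)+p^\kappa\bc\cdot\y\big)\dd\y.
$$
Then $|G|^2\le\beta_\kappa(\x)$, and $G=0$ unless
$\bxi=p^{-\kappa}(\bc+a\nabla C(\x))$ is integral. Suppose further that $p$ is
odd and that $M(\x)$ has rank $j$ modulo $p$. Then
$|G|^2\le p^{-\mu j}\beta_\kappa(\x)$, and $G=0$ unless $\bxi$ lies in the
image of $M(\x)$ modulo $p$.
\end{lem}

\begin{proof}
Write $M=M(\x)$. Up to a constant, the phase is
$$
\phi(\y)=p^{-\kappa-\mu}\big(\bxi\cdot\y+\tfrac12a\y^TM\y\big)+p^{-\mu}aC(\y).
$$
Suppose that $G\ne0$. Shifting $\y$ by $p^{\kappa+\mu}\bh$ shows that $\bxi$ is
integral. For odd $p$, shifting by $p^{\kappa+\mu-1}\bh$ shows that
$p\mid\bxi\cdot\bh$ whenever $M\bh\equiv\bo\bmod p$. This proves both claims
about $\bxi$.

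For any open subgroup $\Lambda\subset\Z_p^n$, Cauchy's inequality bounds
$|G|^2$ by the mean over $\bh\in\Lambda$ of $|D(\bh)|$, where
$D(\bh)=\int e(\phi(\y+\bh)-\phi(\y))\dd\y$. If $p^\mu\mid\bh$, the phase here
is linear, and $D(\bh)=0$ unless $p^{\kappa+\mu}\mid M\bh$. Taking
$\Lambda=p^\mu\Z_p^n$ gives $|G|^2\le\beta_\kappa(\x)$.

For odd $p$, split $\Z_p^n$ orthogonally as $\Lambda_1\oplus\Lambda_2$, with
$M$ unimodular on $\Lambda_1$ and divisible by $p$ on $\Lambda_2$. Take
$\Lambda=\Lambda_1\oplus p^\mu\Lambda_2$, which contains $p^\mu\Z_p^n$ with
index $p^{\mu j}$. If $\bh\in\Lambda$ has valuation $v<\mu$, then so does
$M\bh$. Shifting $\y$ by $p^{\mu-v}\y'$ multiplies $D(\bh)$ by
$e(ap^{-\kappa-v}\bh^TM\y')$, and so $D(\bh)=0$. This gives the sharper bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:high}]
Write $k=3\kappa+\mu$ with $0\le\mu\le2$. We have
$$
S_{p^k}(\bc)=\int_{\Z_p^\times}\int_{\Z_p^n}e_{p^k}(aC(\x)+\bc\cdot\x)\dd\x\dd a.
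$$
The $a$-integral vanishes unless $p^\kappa\mid C(\x)$. We impose this
condition, split $\x$ into classes modulo $p^\kappa$, and apply
Lemma~\ref{lem:gauss}.

For a fixed prime, a class modulo $p^\kappa$ is a cell of size $O_p(1)$. By
Cauchy's inequality and Lemma~\ref{lem:meas},
$$
\|S_{p^k}\|_{p^k}\ll_p\int_{p^\kappa\mid C(\x)}\beta_\kappa(\x)^{1/2}\dd\x
\ll_p p^{-3\kappa+k\ve}.
$$
This is satisfactory, as $\alpha\le1$. So we may suppose that $p$ is large in
terms of $\ve$, and in particular that $A^\kappa\le p^{k\ve}$.

A subspace of $\F_p^n$ of dimension $j$, put in echelon form, gives a cell with
$j$ free indices. Its size is $p^{\mu j/3}$. Hence
\begin{equation}\label{eq:norm}
\|S_{p^k}\|_{p^k}\le\int_{p^\kappa\mid C(\x)}p^{-\mu j/6}\beta_\kappa(\x)^{1/2}\dd\x,
\end{equation}
where $j$ is the rank of $M(\x)$ modulo $p$.

Fix the reduction $\x_1\in X(\F_p)$ of $\x$. By Lemma~\ref{lem:digit}, the mean
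of $\beta_\kappa$ on this class is at most $A^\kappa p^{-j-5(\kappa-1)}$. We
claim that the proportion of the class on which $p^\kappa\mid C(\x)$ is
$O(A^\kappa p^{1-\kappa+2\lambda})$, where
$$
\lambda=\begin{cases}
0,&\text{if $\kappa=1$ or $\x_1\notin\Sigma$},\\
1/2,&\text{if $\kappa\ge2$, $\x_1\in\Sigma$ and $j\ge2$},\\
1,&\text{otherwise}.
\end{cases}
$$
The first case is trivial for $\kappa=1$, and otherwise is Hensel's lemma. In
general, the proportion is at most
$$
p^{-\kappa}\sum_{0\le t\le\kappa}p^t\max_{p\nmid a}
\Big|\int_{\Z_p^n}e_{p^t}(aC(\x_1+p\y))\dd\y\Big|.
$$
Let $t\ge3$. Lemma~\ref{lem:gauss}, applied to classes modulo $p$, bounds the
integral by $p^{-j(t-2)/2}$. This gives the second case. Alternatively,
differencing twice bounds its fourth power by
$\int\beta_{t-3}\le(Ap^{-5})^{t-3}$. This gives the third.

Suppose that the $\x_1$ with given $j$ and $\lambda$ lie in a subvariety of
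codimension $\gamma$ in $\A^n$. By Cauchy's inequality, their contribution to
\eqref{eq:norm} is $O(A^\kappa p^{-E})$, where
$$
E=\gamma+(3+\mu)j/6+3(\kappa-1)-\lambda.
$$
We may take $\gamma\ge1$ and $\gamma+j\ge\nu-2=6\alpha+1$, by
Lemma~\ref{lem:rank}. Therefore
$$
E-1-k\alpha\ge(\gamma-1)/6+3(\kappa-1)(1-\alpha)-\lambda.
$$
The right side is non-negative if $\lambda=0$. If $\lambda>0$, we may take
$\gamma\ge5$, which settles the case $\lambda=1/2$. If $\lambda=1$ and
$\nu\le8$, we also have $3(\kappa-1)(1-\alpha)\ge1/2$. If $\lambda=1$ and
$\nu=9$, then Lemma~\ref{lem:rank} allows $\gamma\ge7$. Thus $E\ge1+k\alpha$ in
every case.
\end{proof}

\section{Proof of Proposition~\ref{pro:main}}

Put $f_{p^k}=|S_{p^k}|$ for $k\ge2$. Also put $f_p=|S_p|$ for the finitely many
primes not covered by Proposition~\ref{pro:primes}. Then
\begin{equation}\label{eq:local}
\|f_{p^k}\|_{p^k}\ll p^{-1-k\alpha+k\ve}
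\end{equation}
for all prime powers. By multiplicativity,
\begin{equation}\label{eq:expand}
|S_q(\bc)|\ll q^\ve\sum_{q=q_0\prod_Vb_V}\ \prod_{p^k\|q_0}f_{p^k}(\bc)
\prod_{V\in\mathcal V}b_V^{-1-\alpha-(d_V-\eta_V)/3}.
\end{equation}
Here $q_0$ and the $b_V$ are pairwise coprime. Each $b_V$ is a product of
distinct large primes $p$ for which $\bc\bmod p$ lies in $V(\F_p)$. In
particular $b_V\mid G_V(\bc)$.

Fix $q_0$, and a cell $\Gamma_p$ for each $p^k\|q_0$. Fix also dyadic ranges
$B_V\le b_V<2B_V$ with $q_0\prod B_V\asymp Y$. Let $\mathcal N$ be the number
of choices for the $b_V$ and for $\bc\in\mathcal B\cap\bigcap_p\Gamma_p$,
subject to the conditions above. We shall prove that
\begin{equation}\label{eq:count}
\mathcal N\ll P^\ve\prod_{p\mid q_0}|\Gamma_p|
\prod_{V\in\mathcal V}B_V^{1+(d_V-\eta_V)/3}.
\end{equation}
This suffices. Indeed, on majorising each $f_{p^k}$ by cells and using
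\eqref{eq:local} and \eqref{eq:expand}, we find that the sum in
Proposition~\ref{pro:main} is
$$
\ll P^\ve\sum_{q_0<2Y}q_0^{-1-\alpha}(Y/q_0)^{-\alpha}\ll P^\ve Y^{-\alpha}.
$$

To prove \eqref{eq:count} we choose $c_1,\dots,c_n$ in turn, and choose each
$b_V$ at a suitable moment. Call $V$ \emph{active} at the $i$th step if $b_V$
has already been chosen and $i>d_V$. At this step $c_i$ is confined to
$O(P^\ve)$ classes modulo an integer $m$, made up as follows. Each active $V$
contributes a factor $b_V$. Each $p^k\|q_0$ contributes $p^\kappa$ if $i$ is
free for $\Gamma_p$, and $p^{\kappa+1}$ if not, where
$\kappa=\lfloor k/3\rfloor$. The number of choices for $c_i$ is thus
$O(P^\ve(1+Y^{1/3}/m))$, and
\begin{equation}\label{eq:step}
1+\frac{Y^{1/3}}{m}\ll\prod_{p:\ i\text{ free}}p^{k/3-\kappa}
\prod_{V\text{ inactive}}B_V^{1/3}.
\end{equation}
Over all the steps, the first product contributes $\prod|\Gamma_p|$.

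Consider first the vectors $\bc$ with $G_V(\bc)\ne0$ for every $V$. We choose
$b_V$ as soon as $c_{d_V+1}$ is known. It divides the non-zero integer
$G_V(\bc)$, so there are $O(P^\ve)$ choices. The total power of $B_V$ is then
\begin{equation}\label{eq:div}
(d_V+1)/3\le1+(d_V-\eta_V)/3,
\end{equation}
as required.

Every other $\bc$ satisfies $G_U(\bc)=0$ for some $U\in\mathcal V$, with
$G_V(\bc)\ne0$ whenever $d_V<d_U$. Fix $U$, and write $d=d_U$ and
$\eta=\eta_U$. If $d_V\ge d$, we choose $b_V$ at the outset, in $O(B_V)$ ways.
If $d_V<d$, we choose it among the divisors of $G_V(\bc)$ as before.

We now merge the $1+2\eta$ steps ending with $c_{d+1}$ into a single step. Here
we use $b_V$ only if $V$ is active at the start of the merged step. We use
$p^{\kappa+1}$ only if none of its indices is free for $\Gamma_p$, and
$p^\kappa$ otherwise. The new coordinates then lie in $O(P^\ve)$ classes to a
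common modulus $m$, which satisfies the analogue of \eqref{eq:step}. By
Proposition~\ref{pro:primes}(3), they can be chosen in
$O(P^\ve(1+Y^{1/3}/m)^\eta)$ ways.

Since $\eta\le1$, the primes dividing $q_0$ still contribute at most
$\prod|\Gamma_p|$, and \eqref{eq:div} still applies when $d_V<d$. If $d_V=d$,
then $\eta_V=\eta$, and the power of $B_V$ is
$$
1+\frac{(d-2\eta)+\eta}{3}=1+\frac{d_V-\eta_V}{3}.
$$
If $d_V>d$, the power is
$$
1+\frac{(d_V-1-2\eta)+\eta}{3}\le1+\frac{d_V-\eta_V}{3}.
$$
This establishes \eqref{eq:count}, and with it Proposition~\ref{pro:main} and
the theorem. \qed

\end{document}
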